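\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Kd}{\mathbf{K}^{\dim}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RES}{\mathrm{RES}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title[Polyhedra over ordered abelian groups]{Grothendieck rings of polyhedra over arbitrary ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

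\begin{abstract}
For every ordered abelian group $\Gamma$, we give a presentation of the graded Grothendieck ring of $\Gamma$-rational polyhedra up to transformations in $\Gamma^n\rtimes \GL_n(\Z)$. This ring was computed by Nicaise for divisible subgroups of $\R$. We deduce a positive answer to a question of Hrushovski and Kazhdan in all cases, with the optimal bound: two constructible sets with the same rational class acquire the same integral class when the ambient dimension is raised by three. Raising it by two suffices if and only if $\Gamma$ is $p$-divisible for all primes $p\geq 7$. As an application, we find the kernel of the motivic volume over every non-trivially valued field of residue characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about cutting and pasting rational polyhedra, bounded or not, by means of unimodular transformations. Let $\Gamma$ be an ordered abelian group. In this introduction, the reader may think of a subgroup of $\R$, or even of $\Gamma=\Z$. A subset of $\R^n$ is then called \emph{$\Gamma$-constructible} if it is described by a Boolean combination of linear inequalities with integer coefficients and constant terms in $\Gamma$. Taken modulo scissor relations and the action of $\Gamma^n\rtimes\GL_n(\Z)$, these sets generate an abelian group $\bK(\Gamma[n])$. If we also allow transformations in $\GL_n(\Q)$, we get a quotient $\bK_{\Q}(\Gamma[n])$. Summing over $n$ gives a surjection of graded rings
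$$\Kd(\Gamma)\to \Kd_{\Q}(\Gamma).$$
The target only records two Euler characteristics. It is the source that occurs in the motivic integration theory of Hrushovski and Kazhdan \cite{HK}, where $\Gamma$ is the value group of the base field.

Nicaise \cite[\S3.4]{N} proved that this surjection is an isomorphism when $\Gamma$ is a divisible subgroup of $\R$, and that both rings are then isomorphic to $\Z[u,v]/(uv)$. He also showed that injectivity fails for all other subgroups of $\R$: for example, the points $0$ and $1/2$ have different classes in $\bK(\Z[1])$. On the other hand, $(0,0)$ and $(1/2,0)$ have the same class in $\bK(\Z[2])$, by \cite[Lemma 9.7]{HK}.

Our first result (Theorem \ref{theo:pres}) determines $\Kd(\Gamma)$ without any hypothesis on $\Gamma$. Set $T=(\Gamma\otimes\Q)/\Gamma$. Then
$$\Kd(\Gamma)\cong \Z[\ell,\,x_a\ (a\in T)]\,\big/\,\big(x_a^2-\ell x_a,\ (x_{a+b}-x_a)(x_{a+b}-x_b)\big),$$
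where $\ell$ is the class of the line and $x_a$ is the class of the half-line $[a,\infty)$. For $T=0$ this recovers Nicaise's description.

Let $\sigma\in \bK(\Gamma[1])$ be the class of the origin, so that multiplication by $\sigma$ raises the ambient dimension by one. Write $\Ann(\sigma)$ for the ideal of elements annihilated by a power of $\sigma$. Question 9.9 of \cite{HK}, in the formulation of \cite[\S3.5]{N}, asks whether $\Kd(\Gamma)$ and $\Kd_{\Q}(\Gamma)$ always agree modulo $\Ann(\sigma)$. For divisible $\Gamma$, a version with rational coefficients and without grading was obtained in \cite[Theorem 3.12]{HK2}. To our knowledge, the only case of the question that has been settled is the one in \cite{N}. We give a positive answer for all $\Gamma$ in Theorem \ref{theo:question}.

We then determine which power of $\sigma$ is needed. The answer does not grow with the denominators involved: $\sigma^3$ always annihilates the kernel of $\Kd(\Gamma)\to\Kd_{\Q}(\Gamma)$, and Corollary \ref{cor:exponent} gives the least exponent for each $\Gamma$. This comes from an exact computation of additive orders (Theorem \ref{theo:orders}). To illustrate it, take $\Gamma=\Z$ and a prime $p\geq 5$. The difference between the classes of $(1/p,0,\ldots,0)$ and the origin in $\bK(\Z[n])$ has infinite order for $n=1$, and order $m=(p^2-1)/24$ for $n=2$. It has order $m/\gcd(2,m)$ for $n=3$, and it vanishes for $n\geq 4$.

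The number $(p^2-1)/24$ points to a connection with modular symbols. Modulo $\ell$, our relations become those of the groups $\mathcal{M}^{*}_n$ of Kontsevich, Pestun and Tschinkel \cite[\S4]{KPT}. We borrow from their work the use of toric weak factorization, and the idea of defining operators by changing the lattice. Kresch and Tschinkel \cite[\S2]{KT}, building on \cite{HKT}, showed that a related class in equivariant birational geometry is annihilated by $(p^2-1)/24$; the count in Proposition \ref{prop:upper} adapts their method. The rings studied here should not be confused with the Grothendieck ring of a non-divisible ordered group viewed as a first-order structure, which is the subject of \cite{BSV}.

Section \ref{sec:appli} contains an application to valued fields. We describe the Grothendieck ring of semi-algebraic sets over any non-trivially valued field of residue characteristic zero, and we show that the motivic volume is the quotient map that identifies each open ball around the origin with a point. This extends results of \cite[\S4]{N} on algebraically closed fields of rank one, and it applies in particular to fields of Laurent series.

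\section{Polyhedra and their Grothendieck rings}
\subsection{Constructible sets over an ordered group}
Throughout, $\Gamma$ is an ordered abelian group, $D=\Gamma\otimes_{\Z}\Q$ is its divisible hull, and $T=D/\Gamma$. The group $T$ is a divisible torsion group, and it has an element of prime order $p$ if and only if $\Gamma\neq p\Gamma$.

We fix a non-zero divisible ordered abelian group $E$ containing $\Gamma$. When $\Gamma\subset\R$, the choice $E=\R$ gives the setting of \cite{N}. The first-order theory of non-zero divisible ordered abelian groups is complete, so a sentence in the language of ordered groups that holds in $\R$ also holds in $E$. We refer to this as \emph{transfer}.

We view the elements of $M=\Z^n$ as linear forms on $E^n$. A \emph{polyhedron} in $E^n$ is a finite intersection of sets $\{w\,|\,\xi(w)\geq a\}$ with $\xi\in M$ and $a\in E$. It is \emph{$\Gamma$-rational} if the constants $a$ can be chosen in $\Gamma$ or, equivalently, in $D$. Finite Boolean combinations of $\Gamma$-rational polyhedra are called \emph{$\Gamma$-constructible}.

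The group $\bK(\Gamma[n])$ has a generator $[S]_n$ for each $\Gamma$-constructible set $S\subset E^n$. The relations say that $[S]_n$ is additive on disjoint unions and invariant under $\Gamma^n\rtimes\GL_n(\Z)$. In other words, if $\cC_{\Gamma}(E^n)$ is the group of functions $E^n\to\Z$ spanned by the indicator functions $\one_S$, then $\bK(\Gamma[n])$ is its group of coinvariants under $\Gamma^n\rtimes\GL_n(\Z)$. The coinvariants under $D^n\rtimes\GL_n(\Q)$ form the group $\bK_{\Q}(\Gamma[n])$. Cartesian products make
$$\Kd(\Gamma)=\bigoplus_{n\geq0}\bK(\Gamma[n]),\qquad \Kd_{\Q}(\Gamma)=\bigoplus_{n\geq0}\bK_{\Q}(\Gamma[n])$$
into commutative graded rings.

\subsection{Euler characteristics}
If $P_1,\ldots,P_r$ are polyhedra in $E^n$ and $c_1,\ldots,c_r$ are integers, then
\begin{equation}\label{eq:euler}
\sum_i c_i\one_{P_i}=0\quad\Longrightarrow\quad \sum_{i:\,P_i\neq\emptyset}c_i=0.
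\end{equation}
For $E=\R$, this expresses the existence of the bounded Euler characteristic; see \cite[\S3.1]{N}. Once the $c_i$ and the linear forms defining the $P_i$ are fixed, the validity of \eqref{eq:euler} for all constant terms is a first-order sentence. Thus \eqref{eq:euler} holds in $E$ by transfer.

We obtain a ring morphism $\chi_b\colon\Kd_{\Q}(\Gamma)\to\Z$ that takes the value $1$ on all non-empty polyhedra. The $o$-minimal Euler characteristic \cite[Chapter 4]{vdD} is a second ring morphism $\chi\colon\Kd_{\Q}(\Gamma)\to\Z$, with $\chi(E)=-1$ and $\chi([a,\infty))=0$. See \cite[\S9]{HK} and \cite{KF} for both invariants.

\subsection{The ring $\bR(G)$}
For any abelian group $G$, let $\bR(G)$ be the commutative graded ring with generators $\ell$ and $x_a$ ($a\in G$) of degree one, and relations
\begin{equation}\label{eq:rel}
x_a^2-\ell x_a=0,\qquad (x_{a+b}-x_a)(x_{a+b}-x_b)=0\qquad (a,b\in G).
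\end{equation}
It is functorial in $G$. An equivalent system of relations is
\begin{equation}\label{eq:rel2}
x_ax_b=x_{a+b}(x_a+x_b-\ell)\qquad (a,b\in G).
\end{equation}
Indeed, the case $b=0$ of \eqref{eq:rel2} is the first relation in \eqref{eq:rel}, and modulo these relations, \eqref{eq:rel2} is the second one. We will use the elements
$$e_a=x_a+x_{-a}-\ell,\qquad \sigma=e_0,\qquad d_a=x_a-x_0,\qquad t_a=x_a-\ell.$$
Expanding and using \eqref{eq:rel}, one finds
\begin{equation}\label{eq:ident}
\sigma^2=\ell^2,\qquad d_a^2=-\sigma d_a,\qquad d_ad_{-a}=0,\qquad e_a-\sigma=d_a+d_{-a}.
\end{equation}
In the variables $\ell$ and $t_a$, relation \eqref{eq:rel2} reads
\begin{equation}\label{eq:rel3}
t_at_b=t_{a+b}(t_a+t_b+\ell).
\end{equation}

\begin{lemma}\label{lemm:theta}
There is a morphism of graded rings $\Theta\colon\bR(T)\to\Kd(\Gamma)$ that sends $\ell$ to $[E]_1$ and $x_a$ to the class of $[a,\infty)$, for any lift of $a$ to $D$. It sends $e_a$ to the class of $\{a\}$, and $\ell-x_{-a}$ to the class of $(a,\infty)$.
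\end{lemma}
\begin{proof}
The class of $[a,\infty)$ depends only on $a$ modulo $\Gamma$. With coordinates $(y,z)$ on $E^2$, we have
$$\one_{y\geq a}\one_{z\geq b}=\one_{y+z\geq a+b}\,(\one_{y\geq a}+\one_{z\geq b}-1),$$
as one sees by distinguishing whether both, one or none of the inequalities on the left hold. Any two of the forms $y$, $z$, $y+z$ are a basis of $\Z^2$, so \eqref{eq:rel2} holds in $\Kd(\Gamma)$. The last assertion follows because $x_{-a}$ is sent to the class of $(-\infty,a]$.
\end{proof}

\section{The structure of $\Kd(\Gamma)$}
\subsection{Generation by half-lines}
By a \emph{cone} in a lattice $L$ we mean a rational polyhedral cone in $L_{\R}$, possibly containing lines. It is \emph{regular} if it is generated by part of a basis of $L$, and a fan is regular if all its cones are. Every fan has a regular refinement \cite[\S2.6]{Fu}. Hence, given finitely many cones, there is a complete regular fan that is \emph{adapted} to them, in the sense that each of them is a union of cones of the fan. We write $F^{\circ}$ for the relative interior of a cone $F$. For a cone $C$ in $M$, we set
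$$C^{\vee}=\{w\in E^n\,|\,\xi(w)\geq0\mbox{ for all }\xi\in C\cap M\}.$$

For $E=\R$, the following lemma is a consequence of the Brianchon--Gram formula in \cite[\S3.2]{N}. We use instead the relations between Heaviside functions due to Varchenko and Gelfand \cite{VG}.

\begin{lemma}\label{lemm:cones}
The group $\cC_{\Gamma}(E^n)$ is spanned by the functions $\one_{w+C^{\vee}}$, where $w\in D^n$ and $C$ is a cone in $M$.
\end{lemma}
\begin{proof}
The group is spanned by the products $Y_1\cdots Y_k$ with $k\geq0$, where $Y_i$ is the indicator function of $\{\xi_i\geq a_i\}$ for some $\xi_i\in M$ and $a_i\in D$. If the $\xi_i$ are linearly independent, choose $w\in D^n$ with $\xi_i(w)=a_i$ for all $i$. The product is then $\one_{w+C^{\vee}}$, where $C$ is generated by the $\xi_i$.

Otherwise, $\sum c_i\xi_i=0$ for integers $c_i$, not all zero. After changing all signs if necessary, either $\sum c_ia_i>0$, or $\sum c_ia_i=0$ and some $c_i$ is negative. Then
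$$\prod_{c_i\geq0}Y_i\prod_{c_i<0}(1-Y_i)=0.$$
Indeed, at a point $w$ where this product is non-zero, we would have $-\sum c_ia_i=\sum c_i(\xi_i(w)-a_i)\geq0$, with strict inequality if some $c_i$ is negative. Expanding the product expresses $Y_1\cdots Y_k$ in terms of shorter products, and we conclude by induction on $k$.
\end{proof}

\begin{prop}\label{prop:surj}
The morphism $\Theta$ is surjective.
\end{prop}
\begin{proof}
It suffices to treat the class of a set $w+C^{\vee}$ as in Lemma \ref{lemm:cones}. The set $C^{\vee}$ is a finite disjoint union of sets $E_{>0}f_1+\cdots+E_{>0}f_k$, where $k\geq 0$ and $f_1,\ldots,f_k$ is part of a basis of $\Z^n$. For $E=\R$ this follows by choosing an adapted regular fan, and the same decomposition is valid in $E$ by transfer. After translation by $w$, each of these pieces is $\GL_n(\Z)$-equivalent to a product of sets $(b,\infty)$ and $\{b\}$ with $b\in D$. Now apply Lemma \ref{lemm:theta}.
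\end{proof}

\subsection{An additive invariant of cones}
To invert $\Theta$, we use the weak factorization theorem for fans. If $F$ is a cone of a regular fan, the \emph{star subdivision at $F$} is the stellar subdivision along the sum of the primitive generators of $F$. It is again a regular fan.

\begin{theorem}[Morelli \cite{Mo}, W\l odarczyk \cite{Wl}; see also \cite{AMR}]\label{theo:weak}
Two regular fans in a lattice with the same support are connected by a finite sequence of regular fans in which each step is a star subdivision or the inverse of one.
\end{theorem}

Let $L$ be a lattice of rank $n$, and let $\varphi\colon L\to G$ be a morphism of abelian groups. We denote by $\cC(L)$ the group of functions on $L_{\R}$ spanned by the indicator functions of cones.

\begin{prop}\label{prop:mu}
There is a unique group morphism $\mu_{L,\varphi}\colon\cC(L)\to\bR(G)_n$ such that
$$\mu_{L,\varphi}(\one_{F^{\circ}})=\ell^{n-k}\,t_{\varphi(\xi_1)}\cdots t_{\varphi(\xi_k)}$$
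for every regular cone $F$ with primitive generators $\xi_1,\ldots,\xi_k$.
\end{prop}
\begin{proof}
Uniqueness is clear. Write $\langle F\rangle$ for the right hand side. We first show that, for a regular fan $\Delta$, the sum $\sum_{F\in\Delta}\langle F\rangle$ depends only on the support of $\Delta$.

By Theorem \ref{theo:weak}, we only need to consider the star subdivision at a cone $F_0$ with generators $\xi_1,\ldots,\xi_k$. Cones that do not contain $F_0$ are unchanged. If $F\supset F_0$, then $F^{\circ}$ is partitioned into relatively open cones indexed by the proper subsets $S$ of $\{1,\ldots,k\}$. The cone indexed by $S$ is generated by $\xi_1+\cdots+\xi_k$, the $\xi_i$ with $i\in S$, and the generators of $F$ outside $F_0$. Setting $a_i=\varphi(\xi_i)$, we must therefore prove that
$$t_{a_1}\cdots t_{a_k}=t_{a_1+\cdots+a_k}Q_k,\qquad\mbox{where }\ Q_k=\sum_{S\subsetneq\{1,\ldots,k\}}\ell^{k-1-|S|}\prod_{i\in S}t_{a_i}.$$
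This is trivial for $k=1$. Assume it for $k$, and set $a=a_1+\cdots+a_k$ and $b=a_{k+1}$. Then
$$Q_{k+1}=t_{a_1}\cdots t_{a_k}+(t_b+\ell)Q_k=(t_a+t_b+\ell)Q_k,$$
so \eqref{eq:rel3} gives $t_{a+b}Q_{k+1}=t_at_bQ_k=t_{a_1}\cdots t_{a_{k+1}}$, as required.

Given $f\in\cC(L)$, choose a complete regular fan $\Delta$ such that $f$ is constant on $F^{\circ}$ for all $F\in\Delta$, and set $\mu_{L,\varphi}(f)=\sum_{F\in\Delta}f(F^{\circ})\langle F\rangle$. The function $f$ is a linear combination of the $\one_F$ with $F\in\Delta$. By what we have just shown, the sum does not change when $\Delta$ is replaced by a regular refinement. Any two complete fans have a common regular refinement, so $\mu_{L,\varphi}$ is well defined and additive.
\end{proof}

Two properties follow directly from the formula in Proposition \ref{prop:mu}. First, if $C$ is a cone of dimension $k$ and $L_C=L\cap\mathrm{span}(C)$, then
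\begin{equation}\label{eq:restrict}
\mu_{L,\varphi}(\one_C)=\ell^{n-k}\mu_{L_C,\varphi}(\one_C).
\end{equation}
Second, $\mu$ is multiplicative with respect to products of cones in direct sums of lattices. For $L=\Z$ and $\varphi(1)=a$, the cones $\{0\}$, $\R_{\geq0}$ and $\R$ have values $\ell$, $x_a$ and $e_a$, respectively.

\subsection{A presentation of $\Kd(\Gamma)$}
\begin{theorem}\label{theo:pres}
For every ordered abelian group $\Gamma$, the morphism
$$\Theta\colon\bR(T)\to\Kd(\Gamma)$$
is an isomorphism. For $w\in D^n$ and a cone $C$ in $M$, the inverse sends $[w+C^{\vee}]_n$ to $\mu_{M,\overline{w}}(\one_C)$, where $\overline{w}\colon M\to T$ maps $\xi$ to $\xi(w)$ modulo $\Gamma$.
\end{theorem}
\begin{proof}
We claim that the rule $\one_{w+C^{\vee}}\mapsto\mu_{M,\overline{w}}(\one_C)$ extends to a group morphism on $\cC_{\Gamma}(E^n)$. The argument passes to support functions, a standard device in the theory of valuations on polyhedra (compare \cite{PK}). Let $P_i=w_i+C_i^{\vee}$, and suppose that $\sum c_i\one_{P_i}=0$. By Lemma \ref{lemm:cones}, it is enough to show that
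\begin{equation}\label{eq:goal}
\sum_ic_i\,\mu_{M,\overline{w}_i}(\one_{C_i})=0.
\end{equation}

Let $\xi\in M$. If $\xi\in C_i$, then $\xi$ has minimum $\xi(w_i)$ on $P_i$. If $\xi\notin C_i$, there is a vector $y\in\Z^n$ that is non-negative on $C_i$ and satisfies $\xi(y)<0$; then $\xi$ is unbounded below on $w_i+E_{\geq0}y\subset P_i$. Thus, for $b\in E$, the polyhedron $P_i\cap\{\xi\leq b\}$ is empty precisely when $\xi\in C_i$ and $\xi(w_i)>b$. Applying \eqref{eq:euler} to these polyhedra and to the $P_i$, we see that the sum of the $c_i$ over such indices $i$ is zero. As this holds for all $b$, we get
\begin{equation}\label{eq:support}
\sum_{i:\ \xi\in C_i,\ \xi(w_i)=b}c_i=0\qquad\mbox{for all }\xi\in M,\ b\in E.
\end{equation}

Let $\Delta$ be a complete regular fan adapted to all the $C_i$, and let $F\in\Delta$. Each $w_i$ defines a morphism $M_F\to D$. If two of these morphisms are distinct, they agree only on a sublattice of smaller rank, because $D$ is torsion-free. We can therefore choose $\xi\in F^{\circ}\cap M$ such that $\xi(w_i)=\xi(w_j)$ only if $w_i$ and $w_j$ agree on $M_F$. Moreover, $\xi\in C_i$ if and only if $F\subset C_i$. Hence \eqref{eq:support} implies that
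$$\sum_{i:\,F\subset C_i}c_i\,\mu_{M,\overline{w}_i}(\one_{F^{\circ}})=0.$$
Summing over $F$ gives \eqref{eq:goal}, and the claim follows.

The resulting morphism $\cC_{\Gamma}(E^n)\to\bR(T)_n$ is invariant under $\GL_n(\Z)$, because $\mu$ is compatible with isomorphisms of lattices. It is invariant under $\Gamma^n$, because $\overline{w}$ depends only on $w$ modulo $\Gamma^n$. So it induces a morphism $\Phi\colon\bK(\Gamma[n])\to\bR(T)_n$. Taking $C=\R_{\geq0}^k\times\{0\}^{n-k}$, we see that $\Phi\circ\Theta$ fixes every monomial $\ell^{n-k}x_{a_1}\cdots x_{a_k}$. Thus $\Theta$ is injective, and it is surjective by Proposition \ref{prop:surj}.
\end{proof}

From now on, we identify $\Kd(\Gamma)$ with $\bR(T)$. In particular, this ring does not depend on the order of $\Gamma$.

\subsection{The question of Hrushovski and Kazhdan}
Let $I$ be the kernel of $\Kd(\Gamma)\to\Kd_{\Q}(\Gamma)$.

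\begin{theorem}\label{theo:question}
Let $\Gamma$ be any ordered abelian group.
\begin{enumerate}
\item The ideal $I$ is generated by the elements $d_a$ with $a\in T$. A homogeneous element lies in $I$ if and only if $\chi$ and $\chi_b$ vanish on it.
\item The ideal $I$ is equal to $\Ann(\sigma)$, and to the nilradical of $\Kd(\Gamma)$. We have
$$\Kd(\Gamma)/\Ann(\sigma)\cong\Kd_{\Q}(\Gamma)/\Ann(\sigma)=\Kd_{\Q}(\Gamma)\cong\Z[u,v]/(uv).$$
In particular, $(\chi,\chi_b)$ induces an isomorphism $\Kd(\Gamma)/(\sigma-1)\to\Z\times\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Clearly $d_a\in I$. The quotient of $\bR(T)$ by all the $d_a$ is $\Z[u,v]/(uv)$, with $u=x_0-\ell$ and $v=x_0$. Its part of degree $0$ is $\Z$. In degree $n\geq1$ it has the basis $u^n,v^n$, on which $(\chi,\chi_b)$ takes the values $(1,0)$ and $(0,1)$. Since $\chi$ and $\chi_b$ vanish on $I$, both assertions follow.

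(2) The ring $\Z[u,v]/(uv)$ is reduced, and $\sigma=u+v$ is not a zero divisor in it. Moreover, $d_a^{k+1}=(-\sigma)^kd_a$ by \eqref{eq:ident}. It therefore suffices to show that each $d_a$ vanishes in $\bR(T)[\sigma^{-1}]$.

In that ring, the elements $y_a=-d_a/\sigma$ are idempotent, $y_0=0$, and $(y_{a+b}-y_a)(y_{a+b}-y_b)=0$. Multiplying the last relation by $y_ay_b$ gives $y_ay_b=y_ay_by_{a+b}$. By induction, $y_a=y_ay_{ka}$ for all $k\geq1$. Taking for $k$ the order of $a$, we obtain $y_a=0$.
\end{proof}

\section{The optimal exponent}
We now compute the additive orders of $\sigma^kd_a$ and $\sigma^k(e_a-\sigma)$ for all $k$. For $N\geq1$, let
$$J(N)=N^2\prod_{p\mid N}(1-p^{-2})$$
be the number of ordered pairs that generate $\Z/N$. We set
$$m(N)=\begin{cases}1&\mbox{if }N\leq4,\\ J(N)/24&\mbox{if }N\geq5,\end{cases}\qquad m'(N)=\mathrm{lcm}\{m(p)\,|\,p\mbox{ prime},\ p\mid N\}.$$
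These numbers are integers. We have $m(N)=1$ if and only if $N\leq6$, and $m(p)=(p^2-1)/24$ for primes $p\geq5$.

\subsection{Operators on $\bR(G)$}\label{ss:operators}
The invariant $\mu$ has the following universal property.

\begin{lemma}\label{lemm:univ}
Let $G$ and $A$ be abelian groups, and let $n\geq0$. Suppose that we are given a group morphism $\nu_{L,\varphi}\colon\cC(L)\to A$ for each lattice $L$ of rank $n$ and each morphism $\varphi\colon L\to G$, compatibly with isomorphisms of pairs $(L,\varphi)$. Suppose also that, for every cone $C$, the value $\nu_{L,\varphi}(\one_C)$ depends on $\varphi$ only through its restriction to $L_C$. Then there is a group morphism $\nu\colon\bR(G)_n\to A$ such that $\nu\circ\mu_{L,\varphi}=\nu_{L,\varphi}$ for all $(L,\varphi)$.
\end{lemma}
\begin{proof}
Send the monomial $\ell^{n-k}t_{a_1}\cdots t_{a_k}$ to $\nu_{L,\varphi}(\one_{F^{\circ}})$, where $F$ is any regular cone, in any pair $(L,\varphi)$ of rank $n$, whose generators are mapped to $a_1,\ldots,a_k$. Since $\one_{F^{\circ}}$ is a linear combination of indicator functions of faces of $F$, the hypotheses show that this is independent of all choices. The product of \eqref{eq:rel3} with a monomial of degree $n-2$ corresponds to the partition of such a cone $F^{\circ}$ into the three parts where the first coordinate is larger than, smaller than, or equal to the second. Thus the relations of $\bR(G)$ are respected.
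\end{proof}

\begin{lemma}\label{lemm:inj}
If $H$ is a subgroup of a torsion abelian group $G$, then $\bR(H)\to\bR(G)$ is injective.
\end{lemma}
\begin{proof}
For $\varphi\colon L\to G$, the lattice $L'=\varphi^{-1}(H)$ has finite index in $L$, so that $\cC(L')=\cC(L)$. By \eqref{eq:restrict}, Lemma \ref{lemm:univ} applies to $\nu_{L,\varphi}=\mu_{L',\varphi}$, with values in $\bR(H)_n$. It produces a left inverse of $\bR(H)_n\to\bR(G)_n$.
\end{proof}

We also need an operator that lowers the degree. On a polynomial ring over $\Z$ in $\ell$ and variables $x_a$, consider the involution given by $\ell^{*}=-\ell$ and $x_a^{*}=x_a-\ell$. It is the identity modulo $\ell$, so we can set
$$\partial f=(f-f^{*})/\ell.$$
The operator $\partial$ is linear over the subring of invariant polynomials. It therefore descends to the quotient by any ideal generated by invariant polynomials. The polynomials $\ell^2$, $e_a$, $x_a-x_b$ and $x_a^2-\ell x_a$ are invariant. In particular, $\partial$ acts on $\bR(G)$.

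\subsection{Rational points in the plane}
In this subsection, $G=\Z/N$ and $J=J(N)$. We denote by $X$ the set of ordered pairs that generate $G$; the group $\SL_2(\Z)$ acts transitively on it. We study the element
$$\pi_N=\sigma(e_1-\sigma)\in\bR(\Z/N)_2.$$

\begin{prop}\label{prop:upper}
We have $m(N)\pi_N=0$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction modulo $\ell$.} Suppose that $m(N)\pi_N=\ell y$, with $y=c\ell+\sum c_ax_a$. Since $\partial\pi_N=0$, we find
$$0=\partial(\ell y)=y+y^{*}=\sum c_a(2x_a-\ell).$$
There are no relations in degree one, so all $c_a$ vanish. The ring morphism to $\Z$ that sends $\ell$ and all $x_a$ to $1$ kills $\pi_N$, and this shows that $c=0$. It is therefore enough to prove that $m(N)\delta=0$, where $\delta$ is the image of $\pi_N$ in $\bR(G)/(\ell)$.

\emph{Step 2: identities modulo $\ell$.} Write $\langle a,b\rangle$ for the image of $x_ax_b$. By \eqref{eq:rel}, we have $\langle a,a\rangle=0$ and $2\langle a,2a\rangle=0$. Since $\sigma^2=\ell^2$, the element $\delta$ is the image of $e_1e_0$. Let $(a,b)\in X$ and $c=-a-b$. We compute $\mu(\one_{\R^2})$ in different bases, using the fans of $\mathbb{P}^1\times\mathbb{P}^1$ and $\mathbb{P}^2$. By transitivity, this gives
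$$\delta=\sum_{\pm,\pm}\langle\pm a,\pm b\rangle=\langle a,b\rangle+\langle b,c\rangle+\langle c,a\rangle.$$
Taking $a=b=1$ shows that $\delta=0$ if $N\leq3$. From now on, assume that $N\geq4$.

Computing the value of $\mu$ on a half-plane in two bases gives $e_ax_b=e_ax_{a+b}$. If $a$ generates a subgroup of index at most two, then the elements $b$ with $(a,b)\in X$ form a single coset of that subgroup. For such $a$, the element
$$h_a=\langle a,b\rangle+\langle-a,b\rangle$$
is thus independent of the choice of $b$ with $(a,b)\in X$. It satisfies $h_{-a}=h_a$ and $2h_a=\delta$.

\emph{Step 3: a double count.} Let $U$ be the set of generators of $G$. Let $U'=\{a\,|\,(a,N/2)\in X\}$ if $N$ is even, and $U'=\emptyset$ otherwise. Let $\Sigma$ be the sum of $\langle a,b\rangle$ over all unordered generating pairs.

First, we group the pairs according to the unordered triple $\{a,b,-a-b\}$. There are $(J-3|U|)/6$ triples with distinct entries, and each contributes $\delta$. The others are the triples $\{a,a,-2a\}$ with $a\in U$, which contribute $\langle a,-2a\rangle$. Since $2\langle a,2a\rangle=0$, we have $\langle a,-2a\rangle+\langle-a,2a\rangle=h_a+h_{2a}$. Hence
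\begin{equation}\label{eq:count1}
\Sigma=\frac{J-3|U|}{6}\,\delta+\sum_{a\in U/\pm}(h_a+h_{2a}).
\end{equation}

Next, we group the pairs into families $\{\pm a,\pm b\}$. The special families are $\{\pm a,\pm a\}$ and $\{\pm a,0\}$ for $a\in U/\pm$, and $\{\pm a,N/2\}$ for $a\in U'/\pm$. Each of them accounts for four ordered pairs and contributes $h_a$. Every other family accounts for eight ordered pairs and contributes $\delta$. Using $2h_a=\delta$, we obtain
\begin{equation}\label{eq:count2}
\Sigma=\frac{J-2|U'|}{8}\,\delta+\sum_{a\in U'/\pm}h_a.
\end{equation}

For $N=4$, these two formulas say that $\delta+h_1+h_2=\delta+h_1$, so that $\delta=2h_2=0$. Let $N\geq5$. In the formal sum
$$\sum_{a\in U/\pm}(h_a+h_{2a})-\sum_{a\in U'/\pm}h_a,$$
each index, taken up to sign, occurs with an even coefficient:
\begin{itemize}
\item if $N$ is odd, then doubling permutes $U/\pm$;
\item if $N\equiv2\bmod4$, then $U'=U\sqcup2U$ and doubling is injective on $U/\pm$;
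\item if $4\mid N$, then $U'=U$ and doubling is two-to-one on $U/\pm$, as $N>4$.
\end{itemize}
This sum is therefore equal to $(|U|/2-|U'|/4)\delta$. Subtracting \eqref{eq:count2} from \eqref{eq:count1} now gives $(J/24)\delta=0$.
\end{proof}

The lower bounds for our torsion classes come from the following function.

\begin{lemma}\label{lemm:g}
Let $N\geq5$ and $m=m(N)$. There is a function $g\colon X\to\Q$ such that $g(a,b)=g(b,a)=-g(-a,b)$ and
$$g(a,b)+g(b,c)+g(c,a)\equiv\frac{1}{4m}\pmod{\Z}$$
for all $(a,b)\in X$, where $c=-a-b$. For every generator $a$ of $G$, it satisfies $g(a,0)=0$ and $g(a,a)\equiv-1/(4m)$.
\end{lemma}
\begin{proof}
Let $V$ be the space of functions $X/\{\pm1\}\to\Q$, with its standard inner product. The maps $s(a,b)=(-b,a)$ and $\rho(a,b)=(b,-a-b)$ generate $\SL_2(\Z)$. They act orthogonally on $V$, with $s^2=\rho^3=1$. The image of $(1+\rho+\rho^2)(1-s)$ consists of $\rho$-invariant functions. A $\rho$-invariant function orthogonal to this image is $s$-invariant, and hence constant. Thus the image contains every $\rho$-invariant function with sum zero.

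Let $\epsilon$ be the indicator function of the six pairs $\pm(1,1)$, $\pm(1,-2)$, $\pm(-2,1)$. It is symmetric and $\rho$-invariant, and $1/(4m)-\epsilon$ has sum zero because $J=24m$. So there is a function $g_0\in V$ with
$$sg_0=-g_0,\qquad(1+\rho+\rho^2)g_0=\frac1{4m}-\epsilon.$$
The function $(a,b)\mapsto g_0(b,a)$ satisfies the same two equations. The average $g$ of the two functions is symmetric, and $g(-a,b)=-g(b,a)=-g(a,b)$. This implies $g(a,0)=0$, and the triple $(a,-a,0)$ gives the congruence for $g(a,a)$.
\end{proof}

\begin{prop}\label{prop:deg2}
The element $\pi_N$ has order $m(N)$. The element $\sigma d_1$ of $\bR(\Z/N)$ is zero if $N\leq2$, and has infinite order otherwise.
\end{prop}
\begin{proof}
For the first assertion, Proposition \ref{prop:upper} allows us to assume that $N\geq5$. With the notation of Lemma \ref{lemm:g}, define a $\Q/\Z$-valued linear form $\lambda$ on quadratic forms by
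$$\lambda(x_ax_b)=\frac1{4m}+g(a,b)\quad\mbox{for }(a,b)\in X,$$
and $\lambda=0$ on all other monomials. The pairs $(a,b)$, $(a+b,a)$ and $(a+b,b)$ generate the same subgroup. If they lie in $X$, then $\lambda$ sends the difference of the two sides of \eqref{eq:rel2} to $g(a,b)+g(b,c)+g(c,a)-1/(4m)=0$. So $\lambda$ is defined on $\bR(G)_2$. We have $\lambda(\pi_N)=2\lambda(x_0x_1+x_0x_{-1})=1/m$, so $\pi_N$ has order $m$.

If $N\leq2$, then $\sigma d_1=-d_1d_{-1}=0$. Otherwise, choose an odd function $\omega\colon G\to\Z$ with $\omega(1)=1$, and let $\eta$ be the indicator function of $G\setminus\{0\}$. Define a $\Z$-valued linear form by
$$\ell^2\mapsto0,\qquad\ell x_a\mapsto2\omega(a),\qquad x_ax_b\mapsto\omega(a)\eta(b)+\eta(a)\omega(b).$$
It kills $x_a^2-\ell x_a$. The polynomial $(x_{a+b}-x_a)(x_{a+b}-x_b)$ is zero if $a=0$ or $b=0$. It is sent to zero if $a$, $b$ and $a+b$ are all non-zero, and to $\omega(a)+\omega(-a)=0$ if $b=-a\neq0$. Thus the form is defined on $\bR(G)_2$. It sends $\sigma d_1=-d_1^2$ to $-2$.
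\end{proof}

\subsection{Half-lines in three-space}
A change of lattice turns the relation between points in Proposition \ref{prop:upper} into a relation between half-lines, one dimension higher. The integer $r$ below need not be related to the order of $a$; this freedom is the source of the uniform bound.

\begin{prop}\label{prop:dilate}
Let $G$ be an abelian group, $a\in G$, and $r\geq1$. Then
$$m(r)\,\sigma^2(x_a-x_{ra})=0\quad\mbox{in }\bR(G).$$
\end{prop}
\begin{proof}
For a lattice $L$ of rank two and a morphism $\varphi\colon L\to\Z/r$, set
$$L'=\{(\xi,z)\in L\oplus\Z\,|\,\varphi(\xi)=z\bmod r\},\qquad\psi\colon L'\to G,\ (\xi,z)\mapsto za.$$
For $f\in\cC(L)$, let $\nu_{L,\varphi}(f)$ be the value of $\mu_{L',\psi}$ on the function $f(\xi)\one_{z\geq0}$. By \eqref{eq:restrict}, the hypotheses of Lemma \ref{lemm:univ} hold, and we get a group morphism $\nu\colon\bR(\Z/r)_2\to\bR(G)_3$.

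Take $L=\Z^2$ and $f=1$. If $\varphi(\xi_1,\xi_2)=\xi_1\bmod r$, then $\mu_{L,\varphi}(f)=e_1\sigma$. The lattice $L'$ has the basis $(r,0,0)$, $(0,1,0)$, $(1,0,1)$, on which $\psi$ takes the values $0,0,a$. In this basis the half-space $z\geq0$ is $\R^2\times\R_{\geq0}$, so $\nu(e_1\sigma)=\sigma^2x_a$. If $\varphi=0$, then $L'=\Z^2\oplus r\Z$, and we find $\nu(\sigma^2)=\sigma^2x_{ra}$. Hence $\nu(\pi_r)=\sigma^2(x_a-x_{ra})$, and Proposition \ref{prop:upper} applies.
\end{proof}

\begin{prop}\label{prop:cube}
In $\bR(\Z/N)$, we have $\sigma^2d_1=\sigma^2d_{-1}$ and $\sigma^3d_1=0$.
\end{prop}
\begin{proof}
It suffices to prove the first equality in $\bR(\Z/N)\otimes\Z_{(q)}$ for each prime $q$. Set $q'=8$ if $q=2$, $q'=9$ if $q=3$, and $q'=q$ otherwise. We consider two subgroups of $(\Z/Nq')^{\times}$. The subgroup $W$ consists of the classes $r$ such that $\sigma^2x_{ra}=\sigma^2x_a$ in $\bR(\Z/N)\otimes\Z_{(q)}$ for all $a$. The subgroup $W'$ consists of the classes congruent to $\pm1$ modulo $q'$; it is a proper subgroup.

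By Dirichlet's theorem, each class outside $W'$ contains a prime $r\geq5$. The choice of $q'$ ensures that $m(r)=(r^2-1)/24$ is prime to $q$, so that this class lies in $W$ by Proposition \ref{prop:dilate}. A group is not the union of two proper subgroups. Therefore $W$ is the whole group, and $-1\in W$.

This proves the first equality. Together with \eqref{eq:ident}, it gives
$$\sigma^3d_1=-\sigma^2d_1^2=-\sigma^2d_{-1}d_1=0.\qedhere$$
\end{proof}

\begin{prop}\label{prop:deg3}
The element $\sigma^2d_1$ of $\bR(\Z/N)$ has order $m'(N)$.
\end{prop}
\begin{proof}
Factoring $N$ into primes, we write $d_1=x_1-x_N$ as a sum of differences $x_a-x_{pa}$ with $p\mid N$. By Proposition \ref{prop:dilate}, $m'(N)$ annihilates $\sigma^2d_1$. For the converse, we use the morphisms $\bR(\Z/N)\to\bR(\Z/p)$ for primes $p\mid N$. We are reduced to showing that the order is divisible by $m=m(p)$ when $N=p\geq7$ is prime.

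Let $A$ be the graded ring with generators $\ell$ and $x_a$ for $a\in\Z/p$, $a\neq0$, and relations
$$e_a=0,\qquad x_a^2-\ell x_a=0,\qquad(x_{a+b}-x_a)(x_{a+b}-x_b)=0,$$
where all indices are non-zero. These polynomials are invariant in the sense of Section \ref{ss:operators}, so $\partial$ acts on $A$. Setting $x_0=0$ defines a ring morphism $\bR(\Z/p)\to A$: the only additional relation to be checked is $x_ax_{-a}=0$, and it holds because $x_{-a}=\ell-x_a$ in $A$. This morphism sends $\sigma^2d_1$ to $\ell^2x_1$, and $\partial(\ell^2x_1)=\ell^2$.

It remains to find a morphism $A_2\to\Q/\Z$ that sends $\ell^2$ to $1/m$. With $g$ as in Lemma \ref{lemm:g}, we take
$$\ell^2\mapsto\frac1m,\qquad\ell x_a\mapsto\frac1{2m},\qquad x_ax_b\mapsto\frac1{4m}-g(a,b).$$
This kills $\ell e_a$. It kills $x_be_a$ because $g(-a,b)=-g(a,b)$, and $x_a^2-\ell x_a$ because $g(a,a)\equiv-1/(4m)$. Finally, if $a$, $b$ and $c=-a-b$ are non-zero, then $x_ax_b-x_{a+b}(x_a+x_b-\ell)$ is sent to $1/(4m)-g(a,b)-g(b,c)-g(c,a)=0$. These elements span the relations of $A$ in degree two.
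\end{proof}

\subsection{Orders in $\Kd(\Gamma)$}
For $a\in D$, the element $\sigma^{n-1}d_a$ compares the half-lines $[a,\infty)$ and $[0,\infty)$ on the first coordinate axis of $E^n$. Likewise, $\sigma^{n-1}(e_a-\sigma)$ compares the point $(a,0,\ldots,0)$ with the origin.

\begin{theorem}\label{theo:orders}
Let $\Gamma$ be an ordered abelian group, and let $a\in T$ have order $N\geq2$. The additive orders of these two elements of $\bK(\Gamma[n])$ are as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&n=1&n=2&n=3&n\geq4\\ \hline
\sigma^{n-1}d_a&\infty&\infty\ \ (1\mbox{ if }N=2)&m'(N)&1\\
\sigma^{n-1}(e_a-\sigma)&\infty&m(N)&m'(N)/\gcd(2,m'(N))&1
\end{array}$$
\end{theorem}
\begin{proof}
By Theorem \ref{theo:pres} and Lemma \ref{lemm:inj}, we may compute in $\bR(\Z/N)$, with $a=1$. The part of degree one is free on the generators, which settles $n=1$. The case $n=2$ is Proposition \ref{prop:deg2}. By \eqref{eq:ident} and Proposition \ref{prop:cube}, we have $\sigma^2(e_1-\sigma)=2\sigma^2d_1$. The remaining entries now follow from Propositions \ref{prop:deg3} and \ref{prop:cube}.
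\end{proof}

In particular, the equality $\sigma e_a=\sigma^2$, proved for $N=2$ in \cite[Lemma 9.7]{HK}, holds precisely when $N\leq6$.

\begin{corollary}\label{cor:exponent}
The least integer $k\geq0$ such that $\sigma^kI=0$ is
$$k=\begin{cases}
0&\mbox{if $\Gamma$ is divisible,}\\
2&\mbox{if $\Gamma$ is not divisible, but $\Gamma=p\Gamma$ for all primes $p\geq7$,}\\
3&\mbox{otherwise.}
\end{cases}$$
In particular, two $\Gamma$-constructible sets $S,S'\subset E^n$ have the same values of $\chi$ and $\chi_b$ if and only if $S\times\{0\}^3$ and $S'\times\{0\}^3$ have the same class in $\bK(\Gamma[n+3])$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{theo:question}(1) with the first row of the table. If $T\neq0$, then $T$ has an element of order at least three, because it is divisible. Moreover, $m'(N)=1$ if and only if $N$ has no prime factor $p\geq7$.
\end{proof}

\section{Application: the motivic volume over a general valued field}\label{sec:appli}
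Let $K$ be a non-trivially valued field of residue characteristic zero, with valuation $\val$ and value group $\Gamma$. We do not assume that $K$ is algebraically closed or that $\Gamma$ has rank one.

\subsection{Semi-algebraic sets}
We use the following objects from \cite{HK}; a summary in the present generality can be found in \cite[\S2]{HL}. The ring $\bK(\VF_K)$ is the Grothendieck ring of semi-algebraic sets defined over $K$, with points in an algebraically closed valued extension, up to semi-algebraic bijections defined over $K$. For $a\in D$, the balls
$$\B_a=\{z\,|\,\val(z)\geq a\},\qquad\B_a^{o}=\{z\,|\,\val(z)>a\}$$
are such sets, and their classes depend only on the image of $a$ in $T$.

We write $\Kd(\RES_K)$ for the ring denoted by $K(\RES[*])$ in \cite{HK,HL}. It is the graded Grothendieck ring of generalized varieties over the residue field. In degree one, it contains the class $\tau$ of a point and, for each $a\in T$, the class $s_a$ of the torsor of leading terms of elements of valuation $a$. The class of the affine line is $\LL=s_0+\tau$.

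\begin{theorem}[{Hrushovski--Kazhdan \cite[Theorem 8.8 and Corollary 10.3]{HK}}]\label{theo:HK}
There is a surjective ring morphism
$$\Kd(\Gamma)\otimes_{\Z}\Kd(\RES_K)\to\bK(\VF_K)$$
that sends the class of a $\Gamma$-constructible set to the class of its inverse image under the coordinatewise valuation. Its kernel is generated by the elements $[\{a\}]_1\otimes1-1\otimes s_a$ for $a\in D$, and the element $[(0,\infty)]_1\otimes1-1\otimes(\tau-1)$.
\end{theorem}

\begin{corollary}\label{cor:VF}
As an algebra over $\Kd(\RES_K)/((\LL-1)(\tau-1))$, the ring $\bK(\VF_K)$ has the generators $d_a=[\B_a]-[\B_0]$, for $a\in T$, and the defining relations
$$d_0=0,\quad d_a+d_{-a}=s_a-s_0,\quad d_a^2=-s_0d_a,\quad(d_{a+b}-d_a)(d_{a+b}-d_b)=0.$$
Moreover, $([\B_a]-[\B_0])^4=0$ for all $a$.
\end{corollary}
\begin{proof}
In the variables $\ell$, $x_0$ and $d_a$ (with $d_0=0$), the relations \eqref{eq:rel} become $x_0(\ell-x_0)=0$, $d_a^2=-\sigma d_a$ and $(d_{a+b}-d_a)(d_{a+b}-d_b)=0$. Theorem \ref{theo:HK} imposes $2x_0-\ell=s_0$ and $\ell-x_0=\tau-1$, which eliminate $\ell$ and $x_0=\LL-1$. The remaining relations $e_a=s_a$ become $d_a+d_{-a}=s_a-s_0$. The presentation thus follows from Theorem \ref{theo:pres}. Finally, $d_a^4=-\sigma^3d_a=0$ by Corollary \ref{cor:exponent}.
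\end{proof}

\subsection{The kernel of the motivic volume}
The \emph{motivic volume} of \cite[Theorem 10.5]{HK} is the ring morphism
$$\Psi\colon\bK(\VF_K)\to{!\bK}(\RES_K)=\Kd(\RES_K)/(\tau-1,\ s_a-s_0\ (a\in T))$$
induced by the projection on $\Kd(\RES_K)$ and by $[S]_n\mapsto\chi_b(S)s_0^n$ on $\Kd(\Gamma)$.

\begin{theorem}\label{theo:kernel}
The kernel of $\Psi$ is generated by the elements $[\B_a^{o}]-1$ with $a\in T$. If $\Gamma$ is not divisible, then this ideal is not finitely generated, and the morphism $\Kd(\RES_K)\to\bK(\VF_K)$ is not surjective.
\end{theorem}
\begin{proof}
The morphism $\Psi$ kills $\tau-1$ and all $d_a$. By Corollary \ref{cor:VF}, the quotient of $\bK(\VF_K)$ by these elements is ${!\bK}(\RES_K)$, so they generate the kernel. The first assertion follows, since $[\B_a^{o}]-1=\tau-1-d_{-a}$.

Over an algebraic closure of $K$, generalized varieties become ordinary varieties over the residue field. Their Euler characteristic defines a ring morphism $\Kd(\RES_K)\to\Z$ with $\tau\mapsto1$ and $s_a\mapsto0$. By Corollary \ref{cor:VF}, for every odd function $\omega\colon T\to\Z$ it extends to a ring morphism
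$$\bK(\VF_K)\to\Z[\varepsilon]/(\varepsilon^2),\qquad d_a\mapsto\omega(a)\varepsilon.$$
This morphism sends $[\B_a^{o}]-1$ to $\omega(a)\varepsilon$. If $\Gamma$ is not divisible, then $T$ has infinitely many elements of order at least three. We can then choose $\omega\neq0$ so that it vanishes on any given finite subset of $T$. Hence no finite subset of our generators generates the kernel. Also, $d_a$ does not come from $\Kd(\RES_K)$ when $\omega(a)\neq0$.
\end{proof}

When $K$ is algebraically closed of rank one, we have $T=0$, and Corollary \ref{cor:VF} and Theorem \ref{theo:kernel} reduce to the results of \cite[\S\S4.3--4.4]{N}. The generator of the kernel is written there in terms of the closed unit ball, but the proof gives $\tau-1$, which corresponds to the open one.

\end{document}
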